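\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Local Maximality of Strongly-Representable Operators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Voisei and Z\u{a}linescu places the strongly-representable
operators in three classes: locally maximal monotone, maximal monotone
locally, and ANA. This note derives it from Fenchel duality and Ekeland's
principle, each applied once. We show that a point outside the graph violates
monotonicity within an explicit distance of any segment that joins it to the
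graph. Both local properties follow when the norm is multiplied by a constant.
No sum theorem, extension to the bidual, or weak-star compactness is needed.
\end{abstract}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space, $Z:=X\times X^{*}$ is normed
by $\|(x,x^{*})\|^{2}:=\|x\|^{2}+\|x^{*}\|^{2}$, and
$Z^{*}=X^{*}\times X^{**}$ is its dual. The letter $c$ denotes the duality
product both on $Z$ and on $Z^{*}$; thus $c(x,x^{*})=\langle x,x^{*}\rangle$,
and $|c|\le\frac12\|\cdot\|^{2}$ on either space. For $z=(x,x^{*})\in Z$ put
$\widehat z:=(x^{*},\widehat x)\in Z^{*}$, with $\widehat x$ the canonical
image of $x$ in $X^{**}$. For $u,v\in Z$ and $t\in\mathbb R$ one has
\begin{gather}
c(u+v)=c(u)+\langle v,\widehat u\rangle+c(v),\qquad
|\langle v,\widehat u\rangle|\le\|u\|\,\|v\|,\label{expand}\\
(1-t)c(u)+tc(v)=c\big((1-t)u+tv\big)+t(1-t)c(u-v).\label{quad}
\end{gather}
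On $Z$ define
\[
h:=\tfrac12\|\cdot\|^{2},\qquad r:=h+c\ge0.
\]
By (\ref{expand}), $c$ and $r$ are Lipschitz on bounded sets. We regard an
operator as a set $M\subset Z$, whose projections on $X$ and $X^{*}$ are
$\dom M$ and $\im M$. It is monotone if $c(u-v)\ge0$ for all $u,v\in M$. We
write $d(z,M)$ for the distance from $z$ to $M$, with $d(z,\emptyset)=\infty$,
and $[z,a]$ for the segment with ends $z$ and $a$.

As in \cite{VZ}, let $\mathcal G_{s}(Z)$ consist of the proper convex norm
lower semicontinuous (lsc) functions $f$ on $Z$ with
\[
f\ge c\ \text{ on }Z,\qquad f^{*}\ge c\ \text{ on }Z^{*}.
\]
The \emph{strongly-representable} operators are the sets
$M_{f}:=\{z\in Z\mid f(z)=c(z)\}$ with $f\in\mathcal G_{s}(Z)$. Such a set is
closed, since $f-c$ is nonnegative and lsc. It is monotone, since for
$u,v\in M_{f}$ identity (\ref{quad}) and convexity give
$\frac14c(u-v)\ge(f-c)(\frac{u+v}{2})\ge0$. For $z\in Z$ we use the proper
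convex lsc function
\begin{equation}
f_{z}(v):=f(z+v)-\langle v,\widehat z\rangle-c(z)=(f-c)(z+v)+c(v),
\qquad v\in Z.\label{fz}
\end{equation}

Multiplying the norm of $X$ by $\alpha>0$ turns the norm of $Z$ into
\begin{equation}
\|(x,x^{*})\|_{\alpha}:=
\big(\alpha^{2}\|x\|^{2}+\alpha^{-2}\|x^{*}\|^{2}\big)^{1/2}\label{alpha}
\end{equation}
and leaves $c$, $f^{*}$, $\mathcal G_{s}(Z)$ and $M_{f}$ unchanged. Hence any
result about $\mathcal G_{s}(Z)$ may be applied with any of the norms
(\ref{alpha}).

Marques Alves and Svaiter \cite[Theorem 4.2]{MS} showed that $M_{f}$ is
maximal monotone. Voisei and Z\u{a}linescu \cite{VZ} added that it is locally
maximal monotone, maximal monotone locally, and ANA. This is
Theorem~\ref{main} below, and our aim is a simpler proof of it. The proof
consists of Propositions \ref{fenchel}--\ref{align}, Theorem~\ref{tube}, and a
choice of $\alpha$. The three propositions are essentially known, but we prove
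them in full. To our knowledge, Theorem~\ref{tube} and the proof of
Proposition~\ref{dist} are new. The calculus rules of \cite{VZ} are neither
used nor reproved. Numbered references to \cite{VZ} are to the preprint of
February 2008.

We rely on two classical results.

\medskip\noindent
\emph{Fenchel duality} (a special case of \cite[Cor.~2.8.5]{Z}). If $k$ is a
proper convex function on $Z$, then
\[
\inf_{Z}\,(k+h)=-\min_{p\in Z^{*}}\big(k^{*}(p)+\tfrac12\|p\|^{2}\big).
\]

\noindent
\emph{Ekeland's principle} \cite{E}. If $k:Z\to[0,\infty]$ is lsc,
$k(z)<\infty$ and $\lambda>0$, then some $w\in Z$ satisfies
\[
k(w)+\lambda\|w-z\|\le k(z),\qquad
k(w+v)\ge k(w)-\lambda\|v\|\quad\forall v\in Z.
\]

\section{Distance and domain-range properties}

\begin{proposition}\label{fenchel}
If $f\in\mathcal G_{s}(Z)$ and $z\in Z$, then $\inf(f_{z}+h)=0$.
\end{proposition}

Proof. By (\ref{fz}), $f_{z}+h\ge r\ge0$. For $p\in Z^{*}$,
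\[
(f_{z})^{*}(p)=f^{*}(p+\widehat z)-\langle z,p\rangle-c(z)
\ge c(p+\widehat z)-\langle z,p\rangle-c(z)=c(p)\ge-\tfrac12\|p\|^{2},
\]
so Fenchel duality gives $\inf(f_{z}+h)\le0$.\hfill$\square$

\begin{proposition}\label{dist}
If $f\in\mathcal G_{s}(Z)$, then $M_{f}\neq\emptyset$ and
\begin{equation}
d(z,M_{f})\le\sqrt{2\,(f-c)(z)}\qquad\forall z\in Z.\label{error}
\end{equation}
\end{proposition}

Proof. Let $z\in\dom f$ and $0<\lambda<1/\sqrt2$. Take the point $w$ given by
Ekeland's principle for $k:=\sqrt{f-c}$, and put $\sigma:=k(w)<\infty$. For
every $v\in Z$,
\[
(f-c)(w+v)=k(w+v)^{2}\ge\big(\max\{\sigma-\lambda\|v\|,0\}\big)^{2}
\ge\sigma^{2}-2\lambda\sigma\|v\|.
\]
Since $f_{w}$ is convex and $f_{w}(0)=\sigma^{2}$, this and (\ref{fz}) give
\[
f_{w}(v)-\sigma^{2}\ge\frac{f_{w}(tv)-\sigma^{2}}{t}
\ge-2\lambda\sigma\|v\|+tc(v)\qquad\forall t\in(0,1].
\]
Let $t\downarrow0$ and add $h(v)$ to obtain
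\[
f_{w}(v)+h(v)\ge\sigma^{2}-2\lambda\sigma\|v\|+\tfrac12\|v\|^{2}
\ge(1-2\lambda^{2})\sigma^{2}\qquad\forall v\in Z.
\]
Proposition~\ref{fenchel} forces $\sigma=0$. Thus $w\in M_{f}$ and
$d(z,M_{f})\le\|w-z\|\le k(z)/\lambda$. Now let
$\lambda\uparrow1/\sqrt2$.\hfill$\square$

\begin{proposition}\label{align}
Let $f\in\mathcal G_{s}(Z)$ and $w\in Z\setminus M_{f}$. There is a sequence
$(m_{n})\subset M_{f}$ such that
\[
r(m_{n}-w)\to0\qquad\text{and}\qquad\|m_{n}-w\|<3\,d(w,M_{f})\quad\forall n.
\]
\end{proposition}

Proof. By Proposition~\ref{fenchel} there are $v_{n}\in Z$ with
\[
(f-c)(w+v_{n})+r(v_{n})=f_{w}(v_{n})+h(v_{n})\to0.
\]
The sequence $(v_{n})$ is bounded, because $f_{w}$ has a continuous affine
minorant. The two terms on the left are nonnegative, so both tend to $0$.
Proposition~\ref{dist} then gives $u_{n}\in M_{f}-w$ with
$\|u_{n}-v_{n}\|\to0$. As $r$ is Lipschitz on bounded sets, $r(u_{n})\to0$.

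For each $b\in M_{f}-w$, monotonicity and (\ref{expand}) yield
\[
0\le c(u_{n}-b)\le c(u_{n})+\|u_{n}\|\,\|b\|+\tfrac12\|b\|^{2}
=r(u_{n})+\|b\|^{2}-\tfrac12\big(\|u_{n}\|-\|b\|\big)^{2}.
\]
Hence $\limsup\|u_{n}\|\le(1+\sqrt2)\|b\|$, and so
$\limsup\|u_{n}\|\le(1+\sqrt2)\,d(w,M_{f})<3\,d(w,M_{f})$. Take
$m_{n}:=w+u_{n}$ and discard finitely many terms.\hfill$\square$

\begin{remark}
Proposition~\ref{fenchel} and its proof come from \cite[Theorem 3.1]{MS} and
\cite[Proposition 2]{VZ}. Estimate (\ref{error}) follows from
\cite[Theorem 3.4]{MS}; see also \cite[Theorem 4]{VZ}, and \cite{Y} for the
sharpness of the constant. The proofs in \cite{MS,VZ,S3} reach $M_{f}$ through
an inductively constructed Cauchy sequence. We have replaced that construction
by a device familiar from the theory of error bounds (see e.g.\ \cite{CM}),
namely Ekeland's principle for a power of the residual. The property
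$\inf r(M_{f}-w)=0$ is contained in \cite[Corollary 24]{VZ}, and Simons
\cite{S2,S3} calls it quasidensity. The computation leading to $1+\sqrt2$ is
the one made in $Z^{*}$ in \cite[Proposition 2(ii)]{VZ}.
\end{remark}

In passing we recover \cite[Corollary 7]{VZ}, by the scaling argument used
there. It is not needed for Theorem~\ref{main}.

\begin{corollary}\label{convex}
For $f\in\mathcal G_{s}(Z)$, the norm closures $\cl(\dom M_{f})$ and
$\cl(\im M_{f})$ coincide with the closures of the projections of $\dom f$ on
$X$ and on $X^{*}$. Both are therefore convex.
\end{corollary}

Proof. Clearly $M_{f}\subset\dom f$. If $z=(x,x^{*})\in\dom f$, then
(\ref{error}) for the norm (\ref{alpha}) bounds both
$\alpha\,d(x,\dom M_{f})$ and $\alpha^{-1}d(x^{*},\im M_{f})$ by
$\sqrt{2(f-c)(z)}$. Since $\alpha>0$ is arbitrary, both distances
vanish.\hfill$\square$

\section{Localization for strongly-representable operators}

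Maximality asks, for each $z\notin M_{f}$, for a point $m\in M_{f}$ with
$c(m-z)<0$. The next result finds one near a prescribed segment. The idea is
to move from $z$ along the segment until the graph is close, and to apply
Proposition~\ref{align} there. Note that the condition on $\rho$ does not
involve the norm.

\begin{theorem}\label{tube}
Let $f\in\mathcal G_{s}(Z)$, $z\in Z\setminus M_{f}$ and $a\in M_{f}$, and let
$\rho>0$ satisfy $c(z-a)<2\rho^{2}$. Then there exist $m\in M_{f}$ and
$w\in[z,a]$ such that
\[
c(m-z)<0\qquad\text{and}\qquad\|m-w\|<3\rho.
\]
\end{theorem}

Proof. The function $d(\cdot,M_{f})$ is continuous and vanishes at $a$, so
there is a least $t\in[0,1]$ for which $w:=(1-t)z+ta$ satisfies
$\delta:=d(w,M_{f})\le\rho$. Either $t=0$ and $w=z$, or $\delta=\rho$. Since
$0\le t(1-t)\le\frac14$, in both cases we have $\delta>0$ and
\[
\eta:=\tfrac12\delta^{2}-t(1-t)c(z-a)>0.
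\]
Proposition~\ref{align} provides $m\in M_{f}$ with $r(m-w)<\eta$ and
$\|m-w\|<3\delta\le3\rho$. By (\ref{quad}) and $\|m-w\|\ge\delta$,
\[
(1-t)c(m-z)+tc(m-a)=c(m-w)+t(1-t)c(z-a)\le r(m-w)-\eta<0.
\]
Monotonicity gives $c(m-a)\ge0$, and therefore $c(m-z)<0$.\hfill$\square$

\begin{remark}
The factor $3$ cannot be replaced by a constant smaller than $1$. Take
$X=\mathbb R$, $f$ the indicator function of $\mathbb R\times\{0\}$, $a=(0,0)$
and $z=(1,1)$. Every $\rho>1/\sqrt2$ is admissible. But $m=(u,0)$ has
$c(m-z)<0$ only for $u>1$, and then $d(m,[z,a])>1/\sqrt2$.
\end{remark}

\begin{remark}
Neighborhoods of segments have been used before in this subject. Simons
\cite{S2} applies a sum theorem to the normal cone of such a neighborhood.
Voisei \cite[Section 2]{V} combines them with (\ref{quad}) to deduce the
convexity of the closure of the domain from local maximality properties.
\end{remark}

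\section{Relations with other classes of operators}

A monotone operator $M\subset Z$ is said to be (see \cite{FP1,FP2,S0})
\begin{itemize}
\item \emph{locally maximal monotone}, or of type (FP), if for each open
convex $V\subset X^{*}$ meeting $\im M$ and each $z\in(X\times V)\setminus M$,
some $m\in M\cap(X\times V)$ has $c(m-z)<0$;
\item \emph{maximal monotone locally}, or of type (FPV), if for each open
convex $U\subset X$ meeting $\dom M$ and each $z\in(U\times X^{*})\setminus M$,
some $m\in M\cap(U\times X^{*})$ has $c(m-z)<0$;
\item \emph{ANA} if for each $(x,x^{*})\in Z\setminus M$ there are
$(x_{n},x_{n}^{*})\in M$ with $x_{n}\ne x$, $x_{n}^{*}\ne x^{*}$ and
\begin{equation}
\frac{\langle x_{n}-x,x_{n}^{*}-x^{*}\rangle}
{\|x_{n}-x\|\,\|x_{n}^{*}-x^{*}\|}\to-1.\label{ana}
\end{equation}
\end{itemize}

\begin{theorem}[Voisei--Z\u{a}linescu]\label{main}
For every $f\in\mathcal G_{s}(Z)$ the operator $M_{f}$ is maximal monotone,
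locally maximal monotone, maximal monotone locally, and ANA. The sequence in
(\ref{ana}) can be chosen bounded.
\end{theorem}

Proof. Fix $z=(x,x^{*})\in Z\setminus M_{f}$. Given $a=(y,y^{*})\in M_{f}$,
choose $\rho>0$ with $c(z-a)<2\rho^{2}$. For each $\alpha>0$,
Theorem~\ref{tube} for the norm (\ref{alpha}) gives $m=(u,u^{*})\in M_{f}$
such that, in the original norms,
\[
c(m-z)<0,\qquad d\big(u,[x,y]\big)<3\rho/\alpha,\qquad
d\big(u^{*},[x^{*},y^{*}]\big)<3\rho\alpha.
\]
If $V\ni x^{*}$ is open, convex and meets $\im M_{f}$, take $a$ with
$y^{*}\in V$. Then $[x^{*},y^{*}]$ is a compact subset of $V$, so $u^{*}\in V$
for small $\alpha$. Thus $M_{f}$ is locally maximal monotone. If $U\ni x$ is
open, convex and meets $\dom M_{f}$, take $a$ with $y\in U$. Then $[x,y]$ is a
compact subset of $U$, so $u\in U$ for large $\alpha$. Thus $M_{f}$ is maximal
monotone locally. Since $M_{f}\ne\emptyset$, the case $U=X$ gives maximality.

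For ANA, take the bounded sequence $m_{n}=(x_{n},x_{n}^{*})$ of
Proposition~\ref{align} with $w=z$. Since $r(m_{n}-z)\to0$ and
$h(m_{n}-z)\ge\frac12d(z,M_{f})^{2}>0$, the ratio of the outer terms in
\[
-c(m_{n}-z)\le\|x_{n}-x\|\,\|x_{n}^{*}-x^{*}\|\le h(m_{n}-z)
\]
tends to $1$. So the middle term is positive for large $n$, and (\ref{ana})
holds.\hfill$\square$

\begin{remark}
In \cite{VZ} the two local properties have separate proofs. Type (FPV)
\cite[Remark 6]{VZ} rests on the calculus rules, and through them on a duality
theorem under a relative interiority condition. Type (FP)
\cite[Theorem 21]{VZ} uses a reduction from \cite{FP1}, a further duality
argument, and weak-star convergent subnets. That duality argument requires
$\dom f$ to meet $X\times B$ for arbitrarily small balls $B$ around $x^{*}$, a
point not verified in the preprint.

In the later treatment of Simons \cite{S1,S2}, quasidensity is established
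first, and ANA is deduced from it \cite[Theorem 11.9]{S1}, as it is in
\cite{VZ} and above. Type (FPV) then comes from a sum theorem with domain
constraints. Type (FP) comes from a sum theorem with range constraints, which
involves the Fitzpatrick extension to $X^{*}\times X^{**}$; an appendix of
\cite{S2} indicates how two results of Rockafellar can serve instead. Another
route to (FP) passes through Gossez's type (D), by \cite[Theorem 4.4]{MS2} and
\cite[Theorem 37.1]{S0}. Here Theorem~\ref{tube} takes the place of all these
arguments for the local properties. After Proposition~\ref{align}, it needs
only monotonicity, identity (\ref{quad}), and the continuity of a distance
function.
\end{remark}

We finish with the application to operators $M$ of type NI, that is, those
with $\inf_{m\in M}c(p-\widehat m)\le0$ for all $p\in Z^{*}$. The argument is
that of \cite[Proposition 22]{VZ} and uses the Fitzpatrick function \cite{F}
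\[
\varphi_{M}(z):=\sup_{m\in M}\big(\langle z,\widehat m\rangle-c(m)\big)
=c(z)-\inf_{m\in M}c(z-m).
\]

\begin{corollary}
A maximal monotone operator $M$ of type NI is strongly-representable, and so
has all the properties listed in Theorem~\ref{main}.
\end{corollary}

Proof. The function $\varphi_{M}$ is convex and lsc. Maximal monotonicity
gives $\varphi_{M}\ge c$, with equality exactly on $M$. Hence, for
$p\in Z^{*}$,
\[
\varphi_{M}^{*}(p)\ge\sup_{m\in M}\big(\langle m,p\rangle-c(m)\big)
=c(p)-\inf_{m\in M}c(p-\widehat m)\ge c(p).
\]
Thus $\varphi_{M}\in\mathcal G_{s}(Z)$ and $M=M_{\varphi_{M}}$.\hfill$\square$

\begin{remark}
The negative conclusions of \cite[Remarks 3 and 4]{VZ} follow as they do
there. Some maximal monotone operators $M$ have $\cl(\im M)$ nonconvex
\cite{FP2}. By Corollary~\ref{convex}, such an $M$ is not
strongly-representable, so $\varphi_{M}^{*}\ge c$ fails at some point of
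$Z^{*}$.
\end{remark}

\end{document}
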